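\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\ell k}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\c N}{}
\renewcommand{\c}{}
\DeclareMathOperator{\wsp}{wsp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The growth of weak splitting numbers is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10 (03D35)}

\begin{abstract}
Given a link in $\bS^3$ and a framed sublink, let $L_n$ be obtained by replacing each component of the sublink by $n$ parallel copies.
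We prove that no algorithm determines the growth of the weak splitting number of $L_n$, or of its unlinking number, beyond the leading term.
In particular, it is undecidable whether the classical lower bound on the unlinking number of $L_n$ is sharp up to a bounded error.
All crossing changes are allowed, and all are counted.
Whether these invariants are computable for individual links remains open.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{weak splitting number} $\wsp(L)$ of a link $L\subset\bS^3$ is the least number of crossing changes that pull $L$ apart into knots lying in disjoint balls~\cite{Adams}.
If these knots are also required to be trivial, one obtains the \emph{unlinking number} $u(L)$.
Both definitions allow \emph{self} crossing changes, which involve one component, and \emph{mixed} crossing changes, which involve two.
This paper shows that there is a limit to what any method of computing these invariants can achieve.

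For an oriented link $L=K_1\cup\ldots\cup K_\ell$, set
\[
\Lambda(L)=\sum_{i<j}|\lk(K_i,K_j)|
\qquad\text{and}\qquad
\kappa(L)=\Lambda(L)+\sum_i u(K_i).
\]
The elementary estimates are $\Lambda(L)\leq\wsp(L)\leq u(L)$ and $\kappa(L)\leq u(L)$; see~\cite{Kohn}.
Borodzik, Friedl and Powell~\cite{BFP} refined them using the Alexander polynomial.
Cavallo, Collari and Conway~\cite{CCC} obtained further bounds from signatures, slice-torus invariants, link Floer homology and link homotopy.
These determine $\wsp$ for nearly all prime links with at most nine crossings, and they can also be evaluated along infinite families.

Less is known about algorithms.
The unlinking number is NP-hard~\cite{KT,MRST}.
Lackenby~\cite{Lackenby} can decide whether $\wsp(L)=1$, and whether $u(L)=1$, for a large class of hyperbolic links.
It is not known whether either invariant is computable, and we do not settle this question.
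We prove that their behaviour along the simplest satellite families is undecidable.

Let $L=J\cup H$ be a link in which the sublink $H$ is framed.
We write $L_n$ for the link obtained by replacing each component of $H$ by $n$ parallel copies, while leaving $J$ unchanged.
Links are given to an algorithm by diagrams, and framings by integers.

\begin{thm}\label{thm:wsp}
There are a framed link $H$ and an integer $N\geq1$ with the following property.
For every integer $M>N$, there is no algorithm which takes a link $L=J\cup H$ that is promised to satisfy one of the following conditions, and decides which one holds:
\begin{enumerate}
\item[(A)] $\wsp(L_n)\leq\Lambda(L_n)+Nn+C$ for some constant $C$ and all $n\geq 1$;
\item[(B)] $\wsp(L_n)\geq\Lambda(L_n)+Mn$ for all $n\geq M$.
\end{enumerate}
This remains true if $J$ is required to be an unlink.
\end{thm}

For all the links used in the proof, $\Lambda(L_n)$ is quadratic in $n$, and it differs from $\wsp(L_n)$ by $O(n)$.
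The linking numbers therefore give the leading term of $\wsp(L_n)$.
By Theorem~\ref{thm:wsp}, the next coefficient
\[
\liminf_{n\to\infty}\frac{\wsp(L_n)-\Lambda(L_n)}{n}
\]
cannot be computed, or even approximated within any constant factor.
For the unlinking number, the dichotomy is sharper.

\begin{thm}\label{thm:u}
There is a framed link $H$ for which no algorithm takes a link $L=K\cup H$, with $K$ an unknot, and decides whether the sequence
\[
u(L_n)-\kappa(L_n)
\]
is bounded.
This remains true under the promise that the sequence is either bounded, or at least $2n$ for every $n$.
\end{thm}

One consequence is that no collection of lower bounds, present or future, can be shown to be asymptotically sharp on every such family.

\begin{cor}\label{cor:ZFC}
If ZFC is consistent, then there is a link $L=K\cup H$ such that $u(L_n)\geq\kappa(L_n)+2n$ for all $n$, but ZFC does not prove that $u(L_n)-\kappa(L_n)$ is unbounded.
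\end{cor}

We outline the argument.
The link $H$ is obtained from an unlink by adding positive clasps.
Undoing these clasps imposes commutation relations on the link group, and we arrange for the resulting quotient $P$ to be nilpotent.
Deciding whether a curve $K$ represents a product of five conjugates of a given meridian in $P$ is then as hard as Hilbert's tenth problem.
To pass from this statement about homotopy classes to a count of all crossing changes, we use parallel copies in three ways.
First, the framing of $H$ is chosen so that linking numbers already account for all but $Nn$ of the crossing changes that undo the parallel clasps.
Second, the uncontrolled part of the homotopy is confined to $K$, so its cost does not depend on $n$.
Third, a sequence that evades the algebraic obstruction has to do so on many sublinks at once, and the cost of this grows with $n$.

Several ingredients come from earlier work.
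The group $P$ is a quotient of Milnor's reduced free group~\cite{Milnor}, and the effect of a crossing change on a link group is the familiar effect of a finger move~\cite{Casson}.
Mixed crossing changes were studied up to link homotopy by Davis, Orson and Park~\cite{DOP} and by Bosman, Davis, Martin, Otto and Vance~\cite{BDMOV}; the latter also obtain lower bounds by counting over sublinks.
The encoding of Diophantine equations in nilpotent groups goes back to Roman'kov~\cite{Romankov}.
Ours passes through rank three matrix completion, following Peeters~\cite{Peeters} and Shitov~\cite{Shitov}.

\subsection*{Organisation}
Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:upper} the matching upper bound.
Section~\ref{sec:equations} constructs the group $P$.
In Section~\ref{sec:links}, we build the links and prove the results stated above.

\section{Lower bounds}\label{sec:lower}

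Throughout, links are oriented, and meridians have linking number $+1$ with their component.
A \emph{splitting sequence} is a sequence of crossing changes and isotopies that ends with a union of knots lying in disjoint balls.

\subsection{Linking numbers}

In this subsection, we show that a failure of the linking bound is amplified by taking parallel copies.
\medbreak

\begin{defn}
A splitting sequence for $L=K_1\cup\ldots\cup K_\ell$ is \emph{tight} if, for all $i\neq j$, it contains exactly $|\lk(K_i,K_j)|$ crossing changes between $K_i$ and $K_j$.
No condition is imposed on its self crossing changes.
\end{defn}

\begin{lemma}\label{lem:counting}
Let $L=K_1\cup\ldots\cup K_\ell$ be a framed link with no tight splitting sequence.
Let $L'$ be obtained by replacing each $K_i$ by $n_i\geq1$ parallel copies.
Then the number of mixed crossing changes in any splitting sequence for $L'$ is at least
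\[
\Lambda(L')+2\min_{i<j}n_in_j.
\]
\end{lemma}

\begin{proof}
Fix a splitting sequence for $L'$.
The number of crossing changes between two distinct components is at least the absolute value of their linking number, and it has the same parity.
Call a pair of components \emph{wasteful} if this inequality is strict.
Each wasteful pair contributes at least two mixed crossing changes in excess of $\Lambda(L')$.

Call a sublink of $L'$ a \emph{transversal} if it consists of one copy of each $K_i$.
A transversal is isotopic to $L$, and our sequence restricts to a splitting sequence for it.
This restriction is not tight, so every transversal contains a wasteful pair.
On the other hand, a given copy of $K_i$ and a given copy of $K_j$, with $i\neq j$, lie together in a proportion $1/(n_in_j)$ of the transversals.
Hence there are at least $\min_{i<j}n_in_j$ wasteful pairs.
\end{proof}

\subsection{The group of a family of crossing changes}\label{sub:group}

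We describe a common quotient of the groups of two links that are related by crossing changes.
\medbreak

Let $H_0$ and $H_1$ be links that agree outside disjoint balls $B_1,\ldots,B_k$ and differ by a crossing change inside each ball.
Set
\[
G_i=\pi_1(\bS^3\setminus H_i)
\qquad\text{and}\qquad
X=\bS^3\setminus\Big(H_0\cup\bigcup_j\operatorname{int}B_j\Big).
\]
The two strands in $B_j$ are joined by a short vertical arc, the \emph{crossing arc}.
Let $m,m'\in G_i$ be meridians of these strands, connected to the midpoint of the crossing arc along that arc, and from there to the basepoint along a common path.
We call $[m,m']=mm'm^{-1}m'^{-1}$ the \emph{commutator of $B_j$} in $G_i$.
It is well defined up to conjugation and inversion.
Finally, let $Z_i$ be the kernel of $\pi_1(X)\to G_i$, and define
\[
\Pi=\pi_1(X)/Z_0Z_1 .
\]

\begin{lemma}\label{lem:Pi}
For $i=0,1$, the map $\pi_1(X)\to G_i$ is surjective.
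The kernel of the induced surjection $G_i\to\Pi$ is normally generated by the commutators of $B_1,\ldots,B_k$.
\end{lemma}

\begin{proof}
Place a basepoint at the north pole of $\partial B_j$.
The group of the four-punctured sphere $\partial B_j\setminus H_0$ is generated by meridians $x_1,x_2$ at the ends of the overstrand of $H_0$ and meridians $y_1,y_2$ at the ends of its understrand, subject to one relation.
Adding the relation $x_1=x_2$ gives the Wirtinger presentation of $\pi_1(B_j\setminus H_0)$.
By van Kampen's theorem, $\pi_1(X)\to G_0$ is surjective, and $Z_0$ is normally generated by the elements $x_1x_2^{-1}$, one for each ball.

In $B_j\setminus H_1$ the roles of the strands are exchanged, so that $y_1=y_2$ and $x_2=y_1^{\pm1}x_1y_1^{\mp1}$.
Thus $x_1x_2^{-1}$ maps to the commutator of $B_j$ in $G_1$.
The kernel of $G_1\to\Pi$ is the image of $Z_0$, so it is as claimed.
The remaining assertions follow by symmetry.
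\end{proof}

Note that a loop in $X$ has the same image in $\Pi$ whether it is viewed in $G_0$ or in $G_1$.
In particular, meridians of corresponding components of $H_0$ and $H_1$ have conjugate images.

\subsection{A homotopical obstruction}

We now obstruct the existence of tight sequences.
\medbreak

Let $H=J_1\cup\ldots\cup J_\ell$ be a link, and let $\rho\colon\pi_1(\bS^3\setminus H)\to Q$ be a homomorphism.
We write $q_i$ for the image of a meridian of $J_i$, and $Q_i$ for the normal closure of $q_i$ in $Q$.
A knot $K$ in the complement of $H$ determines an element $\rho(K)\in Q$ up to conjugation.

\begin{prop}\label{prop:obstruction}
Assume that $[Q_i,Q_j]=1$ whenever $i=j$ or $\lk(J_i,J_j)\neq0$.
Let $K$ be a knot with $\lk(K,J_1)=m\geq0$ and $\lk(K,J_i)=0$ for $i\neq1$.
If $K\cup H$ has a tight splitting sequence, then $\rho(K)$ is a product of $m$ conjugates of $q_1$.
\end{prop}

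\begin{proof}
We carry $\rho$ along the sequence.
At each stage, we will have a homomorphism from the group of the current sublink $H$ to $Q$, which sends the meridians of $J_i$ to conjugates of $q_i$.
Isotopies transport such a homomorphism and preserve the conjugacy class of the image of $K$.
There are three kinds of crossing changes.

First, consider a crossing change within $H$, between $J_i$ and $J_j$.
By tightness, either $i=j$, or these components had non-zero linking number at the start.
Hence $[Q_i,Q_j]=1$, and the current homomorphism kills the commutator of the crossing ball.
By Lemma~\ref{lem:Pi}, it factors through the group $\Pi$ of this single crossing change.
It therefore defines a homomorphism on the new link group.
Since $K$ misses the ball, the images of $K$ and of the meridians are unchanged up to conjugation.

Second, a self crossing change of $K$ preserves its free homotopy class.

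Third, there are exactly $m$ crossing changes between $K$ and $H$.
Each involves $J_1$ and lowers $\lk(K,J_1)$ by one, so it multiplies the image of $K$ by a conjugate of $q_1^{-1}$.

At the end of the sequence, $K$ lies in a ball that misses the other components, so its image is trivial.
The proposition follows.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We show that a factorisation of $K$ in the group $\Pi$ gives an efficient way of unlinking parallel copies.
The point is that every relation of $\Pi$ can be used arbitrarily often, even though each crossing of $H$ is changed only once.
\medbreak

Suppose that a link $H$ becomes an unlink $U$ when $k$ positive crossings, lying in disjoint balls $B_1,\ldots,B_k$, are changed.
We use the notation of Subsection~\ref{sub:group} with $H_0=H$ and $H_1=U$.
Let $N_y$ be the number of these crossings that are self crossings of the component $y$, and set $N=\sum_yN_y$.
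Give the component $y$ the framing $2N_y$, and let $H(n)$ be the resulting $n$-fold parallel of $H$.

The linking number of two components of $H$ is the number of balls in which they meet.
Two parallel copies of $y$ have linking number $2N_y$.
Consequently,
\begin{equation}\label{eq:LambdaH}
\Lambda(H(n))=(k-N)n^2+2N\binom n2=kn^2-Nn.
\end{equation}
Given a knot $K$ in the complement of $H$, we write $K(p)$ for its $0$-framed $p$-fold parallel.

\begin{prop}\label{prop:upper}
Suppose that the image of $K$ in $\Pi$ is a product of $m$ elements, each conjugate to a meridian or to the inverse of a meridian.
Then $K\cup H$ can be unlinked by changing the $k$ given crossings, together with $m$ crossing changes between $K$ and $H$ and finitely many self crossing changes of $K$.
Moreover, there is a constant $C$ such that, for all $p,n\geq1$,
\[
u\big(K(p)\cup H(n)\big)\leq kn^2+mpn+Cp^2.
\]
\end{prop}

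\begin{proof}
Pushing a finger of $K$ along a path and through $H$ is a single crossing change.
It multiplies the class of $K$ in $G_0$ by any prescribed conjugate of a meridian or of its inverse.
Since $G_0\to\Pi$ is surjective, $m$ such moves turn $K$ into a knot $K'$ with trivial image in $\Pi$.

Lift the class of $K'$ to $\pi_1(X)$.
The lift lies in $Z_0Z_1$, so it can be written as $z_0z_1$ with $z_i\in Z_i$.
Choose a knot $K''\subset X$ representing $z_1$.
Since $z_0$ is trivial in $G_0$, the knots $K'$ and $K''$ are homotopic in $\bS^3\setminus H$.
We can therefore pass from $K'$ to $K''$ by isotopies and finitely many self crossing changes.
Now change the crossings in $B_1,\ldots,B_k$.
Since $z_1$ is trivial in $G_1$, the knot $K''$ is null-homotopic in $\bS^3\setminus U$.
Finitely many further self crossing changes make it an unknot split from $U$.
This proves the first assertion.
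Let $s$ be the total number of self crossing changes of $K$ that were used.

We now perform this sequence on framed links and take parallels.
A crossing change between two strands of multiplicities $n'$ and $n''$ becomes $n'n''$ crossing changes, for a total of $kn^2+mpn+sp^2$.
A mixed crossing change preserves the framings, while changing a positive self crossing lowers the framing by $2$.
Thus every component of $U$ ends with framing $0$, and $K$ ends with some framing $f$ that does not depend on $p$ or $n$.
The parallel link has become the split union of an unlink and the torus link $T(p,pf)$.
The latter is unlinked by $|f|\binom p2$ crossing changes, so we can take $C=s+|f|$.
\end{proof}

\section{Diophantine equations}\label{sec:equations}

We construct a finitely presented group $P$, whose relators are commutators of conjugates of generators, in which products of five conjugates of a generator cannot be recognised.

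\subsection{Matrix completion}

By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Matiyasevich}, for each computably enumerable set $S\subset\Z_{\geq0}$ there is an integer polynomial $\Phi$ such that $a\in S$ if and only if $\Phi(a,x_1,\ldots,x_d)=0$ has an integer solution.
From now on, we fix such a set $S$ that is not computable.

The next lemma adapts the reductions in~\cite{Peeters,Shitov}.
We include a proof because we need to control the sums of the coordinates.

\begin{lemma}\label{lem:completion}
There are disjoint finite sets $\cR$ and $\cC$, a subset $E\subset\cR\times\cC$, and computable functions $\beta_{rc}\colon\Z_{\geq0}\to\Z$ for $(r,c)\in E$, such that the system
\begin{equation}\label{eq:system}
v_r\cdot v_c=\beta_{rc}(a)\qquad\text{for all }(r,c)\in E
\end{equation}
has a solution in vectors $v_i\in\Z^5$, $i\in\cR\cup\cC$, if and only if $a\in S$.
If $a\in S$, then there is a solution in which the coordinates of each $v_i$ sum to $1$.
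\end{lemma}

\begin{proof}
By introducing new unknowns, we replace $\Phi=0$ by a finite system of equations of the forms $x+y=z$ and $xy=z$.
In this system, one unknown is required to equal $1$, and another is required to equal $a$.

We first encode this system by \emph{rows} and \emph{columns} in $\Z^3$.
The only constraints allowed are to prescribe an entry, or to require that a row be orthogonal to a column.
A star denotes an entry that is not prescribed.
For each unknown, introduce a row $(*,0,1)$, whose first entry $x$ is the value of the unknown.
Then introduce the vectors in the following table: the first six for each unknown $x$, and the last for each ordered pair of unknowns $x,y$.
\[
\begin{array}{llll}
\text{type}&\text{entries}&\text{orthogonal to}&\text{forced value}\\ \hline
\text{column}&(1,0,*)&(x,0,1)&(1,0,-x)\\
\text{column}&(1,1,*)&(x,0,1)&(1,1,-x)\\
\text{row}&(0,*,1)&(1,1,-x)&(0,x,1)\\
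\text{column}&(0,1,*)&(0,x,1)&(0,1,-x)\\
\text{row}&(1,*,1)&(0,1,-x)&(1,x,1)\\
\text{column}&(*,-1,0)&(1,x,1)&(x,-1,0)\\
\text{row}&(*,*,1)&(1,0,-x),\ (0,1,-y)&(x,y,1)
\end{array}
\]
The equation $x+y=z$ says that $(x,y,1)$ is orthogonal to $(1,1,-z)$.
The equation $xy=z$ says that $(x,z,1)$ is orthogonal to $(y,-1,0)$.
The values $1$ and $a$ are imposed by prescribing the first entries of the corresponding rows.
These constraints can therefore be satisfied if and only if $a\in S$.

Let $\cR$ consist of the above rows and five new elements $e_1,\ldots,e_5$.
Let $\cC$ consist of the above columns and five new elements $f_1,\ldots,f_5$.
The system~\eqref{eq:system} consists of the following equations, in which $r$ and $c$ denote original rows and columns:
\begin{enumerate}
\item $v_{e_s}\cdot v_{f_t}=\delta_{st}$ for $1\leq s,t\leq5$;
\item $v_r\cdot v_{f_5}=0$ and $v_{e_4}\cdot v_c=0$;
\item $v_r\cdot v_{f_t}$ (resp.\ $v_{e_t}\cdot v_c$) equals the $t$-th entry of $r$ (resp.\ $c$), whenever this entry is prescribed;
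\item $v_r\cdot v_c=0$ whenever $r$ and $c$ are required to be orthogonal.
\end{enumerate}
In any solution, the $v_{e_t}$ and the $v_{f_t}$ are dual bases by (1).
Using (2), we obtain
\[
v_r\cdot v_c=\sum_{t=1}^5(v_r\cdot v_{f_t})(v_{e_t}\cdot v_c)=\sum_{t=1}^3(v_r\cdot v_{f_t})(v_{e_t}\cdot v_c).
\]
Hence the integer triples $(v_r\cdot v_{f_t})_{t\leq3}$ and $(v_{e_t}\cdot v_c)_{t\leq3}$ satisfy the original constraints, and $a\in S$.

Conversely, suppose that $a\in S$, and choose triples satisfying the original constraints.
Let $v_{e_t}=v_{f_t}$ be the $t$-th standard basis vector.
Extend each row by the entries $(1-\sigma,0)$ and each column by the entries $(0,1-\sigma)$, where $\sigma$ is the sum of its three entries.
The resulting vectors satisfy (1)--(4), and all their coordinate sums equal $1$.
\end{proof}

\subsection{A nilpotent group}

Let $F$ be the free group on the set $Y=\{b\}\sqcup\cR\sqcup\cC$.
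We call a pair $y,y'\in Y$ \emph{commuting} if $y=y'$, or if $y,y'\in\cR\cup\cC$ and neither $(y,y')$ nor $(y',y)$ belongs to $E$.

\begin{defn}
The group $P$ is the quotient of $F$ by the relators
\begin{equation}\label{eq:relators}
[y,wy'w^{-1}],\qquad\text{where $y,y'$ is a commuting pair and $w\in F$}.
\end{equation}
\end{defn}

In $P$, the normal closures of $y$ and $y'$ commute for each commuting pair.
In particular, $P$ is a product of finitely many abelian normal subgroups, so it is nilpotent by Fitting's theorem.
A finitely generated nilpotent group is finitely presented.
Hence finitely many of the relators~\eqref{eq:relators} suffice to present $P$; see~\cite{Robinson} for these standard facts.

For $a\geq0$, we consider the word
\[
w_a=b^5\prod_{i\in\cR\cup\cC}[i,b]\prod_{(r,c)\in E}[r,[c,b]]^{\beta_{rc}(a)},
\]
where the products are taken in a fixed order.

\begin{prop}\label{prop:word}
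The word $w_a$ is a product of five conjugates of $b$ in $P$ if and only if $a\in S$.
\end{prop}

\begin{proof}
The normal closure $A$ of $b$ in $P$ is abelian.
We write it additively, and we let $P$ act on it by conjugation.
For $i\in\cR\cup\cC$, let $T_i$ be the operator $v\mapsto[i,v]$ on $A$, so that $i$ acts as $1+T_i$.
Since $T_jv$ lies in the normal closure of $j$, we have $T_iT_j=0$ for every commuting pair $i,j$.
In particular, this holds if $i$ and $j$ both lie in $\cR$ or both lie in $\cC$.
For $g=\prod_{r\in\cR}r^{x_r}\prod_{c\in\cC}c^{x_c}$, it follows that
\begin{equation}\label{eq:conjugate}
\begin{split}
gbg^{-1}&=\Big(1+\sum_rx_rT_r\Big)\Big(1+\sum_cx_cT_c\Big)b\\
&=b+\sum_ix_iT_ib+\sum_{(r,c)\in E}x_rx_cT_rT_cb.
\end{split}
\end{equation}

Suppose that $a\in S$, and take a solution $(v_i)$ of~\eqref{eq:system} with all coordinate sums equal to $1$.
For $s=1,\ldots,5$, apply~\eqref{eq:conjugate} with $x_i$ the $s$-th coordinate of $v_i$.
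The five resulting conjugates of $b$ add up to
\[
5b+\sum_iT_ib+\sum_{(r,c)\in E}\beta_{rc}(a)T_rT_cb=w_a.
\]

Conversely, suppose that $w_a=\prod_{s=1}^5g_sbg_s^{-1}$ in $P$.
Let $v_i\in\Z^5$ be the vector whose $s$-th coordinate is the exponent sum of $i$ in $g_s$.
We show that these vectors solve~\eqref{eq:system}.

Fix $(r,c)\in E$, and let $W=\Z[\xi,\eta]/(\xi^2,\eta^2)$.
Form the semidirect product $W\rtimes\Z^2$, where the generators $\bar r$ and $\bar c$ of $\Z^2$ act by multiplication by $1+\xi$ and $1+\eta$.
Send $b$ to $1\in W$, send $r$ and $c$ to $\bar r$ and $\bar c$, and send all other generators to the identity.
The images of $b$, $r$ and $c$ lie in the abelian normal subgroups
\[
W,\qquad \xi W\rtimes\langle\bar r\rangle\qquad\text{and}\qquad\eta W\rtimes\langle\bar c\rangle,
\]
respectively.
Moreover, no two distinct elements of $\{b,r,c\}$ form a commuting pair.
All the relators~\eqref{eq:relators} are therefore killed, and we obtain a homomorphism $P\to W\rtimes\Z^2$.
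Applying it to the factorisation of $w_a$ gives
\[
5+\xi+\eta+\beta_{rc}(a)\,\xi\eta=\sum_{s=1}^5\big(1+(v_r)_s\,\xi\big)\big(1+(v_c)_s\,\eta\big).
\]
The coefficients of $\xi\eta$ give $v_r\cdot v_c=\beta_{rc}(a)$.
By Lemma~\ref{lem:completion}, we conclude that $a\in S$.
\end{proof}

\section{The weak splitting number of parallel links}\label{sec:links}

We realise $P$ as the group of a family of positive crossings, and we deduce the results of the introduction.

\subsection{The links}

Fix $k$ relators of the form~\eqref{eq:relators} that present $P$, including at least one with $y=y'$.
Let $U$ be the closure of the trivial braid in $D^2\times[0,k+1]$, with strands indexed by $Y$.
We identify both $\pi_1(\bS^3\setminus U)$ and the group of the punctured disc with $F$, using the standard meridians.

Suppose that the $j$-th relator is $[y,wy'w^{-1}]$.
In the slab $D^2\times(j-1,j)$, choose an arc $\alpha_j$ from the strand $y$ to the strand $y'$, with interior disjoint from $U$, along which the height strictly increases.
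We choose it so that its projection to the punctured disc, closed up by the standard paths to the basepoint, represents $w$.
Push a finger of $y$ along $\alpha_j$, and let it clasp $y'$.
This is a crossing change in a thin ball $B_j$ around $\alpha_j$.
The commutator of $B_j$ in $F$ is $[y,wy'w^{-1}]$, regardless of the sign of the clasp and of the twisting of the finger.
We make these two choices as follows.
\begin{enumerate}
\item If $y\neq y'$, we take the clasp to be positive.
\item If $y=y'$, ignore the other strands for a moment.
Rotating the horizontal discs about the strand $y$ moves $\alpha_j$ into a vertical half-plane, so the finger ties a twist knot in $y$ inside the slab.
We choose a positive clasp, and we twist the finger so that this knot is the right-handed trefoil.
\end{enumerate}
Let $H$ be the resulting link.
It is of the form considered in Section~\ref{sec:upper}, and we frame it as we did there.
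It has the following properties.
\begin{enumerate}
\item[(H1)] By Lemma~\ref{lem:Pi}, the group $\Pi$ is $P$. The meridians of the component $y$ map to conjugates of the generator $y$.
\item[(H2)] Distinct components with non-zero linking number form a commuting pair.
\item[(H3)] The component $y$ is a connected sum of $N_y$ right-handed trefoils. Its unknotting number is $N_y$, by the bound $|\sigma|\leq2u$ of~\cite{Murasugi}.
\end{enumerate}

For $a\geq0$, let $K_a$ be a knot in the last slab $D^2\times(k,k+1)$ that represents $w_a$.
After self crossing changes that make its diagram descending, we may assume that $K_a$ is an unknot.
Since $H$ is fixed, a diagram of $K_a\cup H$ can be computed from $a$.
The knot $K_a$ has linking number $5$ with the component $b$, and linking number $0$ with the other components.
We set
\[
L_a(p,n)=K_a(p)\cup H(n).
\]
From~\eqref{eq:LambdaH} and (H3), we obtain
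\begin{equation}\label{eq:LambdaL}
\Lambda(L_a(p,n))=kn^2+5pn-Nn
\qquad\text{and}\qquad
\kappa(L_a(p,n))=kn^2+5pn.
\end{equation}

\subsection{Proofs of the main results}

Both theorems follow from a single two-parameter estimate.

\begin{thm}\label{thm:main}
Let $a\geq0$.
\begin{enumerate}
\item If $a\in S$, then there is a constant $C_a$ such that, for all $p,n\geq1$,
\[
\wsp(L_a(p,n))\leq u(L_a(p,n))\leq\Lambda(L_a(p,n))+Nn+C_ap^2.
\]
\item If $a\notin S$, then for all $n\geq p\geq1$,
\begin{align*}
\wsp(L_a(p,n))&\geq\Lambda(L_a(p,n))+2pn,\\
u(L_a(p,n))&\geq\kappa(L_a(p,n))+2pn.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $a\in S$.
By (H1) and Proposition~\ref{prop:word}, the image of $K_a$ in $\Pi$ is a product of five conjugates of a meridian.
The first assertion follows from Proposition~\ref{prop:upper} and~\eqref{eq:LambdaL}.

Suppose that $a\notin S$.
By (H1) and (H2), the homomorphism $\pi_1(\bS^3\setminus H)\to P$ satisfies the hypothesis of Proposition~\ref{prop:obstruction}.
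A tight splitting sequence for $K_a\cup H$ would therefore express $w_a$ as a product of five conjugates of $b$, contradicting Proposition~\ref{prop:word}.
By Lemma~\ref{lem:counting}, every splitting sequence for $L_a(p,n)$ contains at least $\Lambda(L_a(p,n))+2pn$ mixed crossing changes.
This proves the bound on $\wsp$.
A sequence that ends with the unlink must also unknot each component, which takes at least $Nn$ self crossing changes by (H3).
This proves the bound on $u$.
\end{proof}

For every $a$, the word $w_a$ is a product of finitely many meridians and their inverses.
Proposition~\ref{prop:upper} thus gives $\wsp(L_a(p,n))=kn^2+O(n)$ for fixed $a$ and $p$, as claimed in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:wsp}]
Given $a$, let $J=K_a(M)$.
This is an unlink, because $K_a$ is an unknot and the parallel is $0$-framed.
For $L=J\cup H$, we have $L_n=L_a(M,n)$.
By Theorem~\ref{thm:main}, condition (A) holds if $a\in S$, and condition (B) holds if $a\notin S$.
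The two conditions are incompatible since $M>N$.
An algorithm distinguishing them would decide membership in $S$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
Take $L=K_a\cup H$, so that $L_n=L_a(1,n)$ and $\kappa(L_n)=\Lambda(L_n)+Nn$.
By Theorem~\ref{thm:main}, the difference $u(L_n)-\kappa(L_n)$ lies between $0$ and $C_a$ if $a\in S$, and it is at least $2n$ otherwise.
Again, an algorithm would decide membership in $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ZFC}]
Let $S'$ be the set of $a$ for which ZFC proves that the sequence $u(L_a(1,n))-\kappa(L_a(1,n))$ is unbounded.
This set is computably enumerable.
If $a\in S$, then the unlinking sequence for $K_a\cup H$ given by Proposition~\ref{prop:upper} is a finite object, from which ZFC proves boundedness.
By consistency, $S'$ is disjoint from $S$.
The complement of $S$ is not computably enumerable, so some $a$ lies in neither $S$ nor $S'$.
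The link $K_a\cup H$ has the required properties.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also shows that the order of growth of the error in the linking bound is undecidable.
Along the family $L_a(n,n^2)$, the difference $\wsp-\Lambda$ is $O(n^2)$ if $a\in S$, and it is at least $2n^3$ if $a\notin S$.
\end{rem}

We conclude by explaining what separates these results from the non-computability of $u$ itself.

\begin{rem}
Suppose that the self crossing changes of the single component $K_a$ are not counted.
Then $K_a\cup H$ can be unlinked at cost $k+5$ if and only if $a\in S$.
Indeed, one direction is the first assertion of Proposition~\ref{prop:upper}.
For the other, \eqref{eq:LambdaL} and (H3) show that a sequence of this cost is tight.
This variant of the unlinking number is therefore not computable, even for links with a fixed number of components.

Our argument gives no computable bound on the number of self crossing changes of $K_a$ that are needed.
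If $C_a$ were bounded by a computable function $\phi(a)$, then the single number $u(L_a(1,\phi(a)+1))$ would decide whether $a\in S$, and $u$ would not be computable.
We do not know whether the links can be chosen so that such a bound exists.
\end{rem}

\end{document}
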